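\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ee}{\mathbf e}

\begin{document}
\title[Twisted Poincar\'e series in any dimension]{A vanishing criterion for twisted Poincar\'e series at zero in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
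To a closed Anosov manifold of any dimension we attach an explicit holomorphic function on the variety of representations of its fundamental group. Wherever this function is nonzero, the twisted Poincar\'e series between any two points vanishes at $s=0$. The condition is also necessary if the vanishing is required to persist under small Legendrian deformations of the endpoints. On every Anosov surface and in every rank, we deduce that the irreducible representations whose series does not vanish at zero form a set of codimension exactly one. For generic metrics in the component of a hyperbolic metric, we prove vanishing for each non-trivial irreducible unitary representation in dimension three, and for suitable representations in every even dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
In this article $(\Sigma,g)$ is a Riemannian manifold of dimension $n\geq2$ which is closed, connected and oriented. Its geodesic flow $\varphi_t$ on $M:=S\Sigma$ is assumed to be Anosov. We write $\chi$ for the Euler characteristic of $\Sigma$.

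\subsubsection{Poincar\'e series}
Set $\MM_r:=\mathrm{Hom}(\pi_1(\Sigma),\mathrm{GL}_r(\CC))$, viewed as a reduced complex space, and let $\MM_r^{\rm irr}$ be its irreducible locus. Each $\rho\in\MM_r$ defines a flat bundle $E_\rho\to\Sigma$, with parallel transport $\tau_\rho$. For $x,y\in\Sigma$ and $\Re s\gg1$, put
\begin{equation}\label{eq:eta}
\eta_{g,\rho,x,y}(s):=\sum_\gamma e^{-s\ell(\gamma)}\tau_\rho(\gamma)\in\mathrm{Hom}(E_\rho(x),E_\rho(y)).
\end{equation}
The sum is over the geodesic arcs from $x$ to $y$, including the constant arc if $x=y$. We fix lifts of $x$ and $y$ to the universal cover, so that \eqref{eq:eta} is an $r\times r$ matrix. It extends meromorphically to $s\in\CC$.

For $n=2$, Humbert, Lefeuvre, Mu\~noz-Thon and Tao \cite[Theorem 1]{HLMT} proved that $\eta_{g,\rho,x,y}(0)=0$ for $\rho$ in an open set $\mathcal V_g\subset\MM_r^{\rm irr}$ whose complement has codimension at least one. We identify the obstruction to this vanishing, for every $n$ and every $\rho$.

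We will also deform the endpoints. A \emph{deformation} of $S_x\Sigma$ is the image $\Lambda$ of a Legendrian embedding $S_x\Sigma\to M$ which is $C^\infty$-close to the inclusion. Let $x\neq y$, and let $\Lambda,\Lambda'$ be deformations of $S_x\Sigma,S_y\Sigma$. We define $\eta_{g,\rho,\Lambda,\Lambda'}$ by \eqref{eq:eta}, summing over the orbit segments from $\Lambda$ to $\Lambda'$ and using flat trivializations near $x$ and $y$. An example is the series counting the orthogeodesics between $\exp_x(\varepsilon K)$ and $\exp_y(\varepsilon K')$, where $K,K'$ are smooth convex bodies with positively curved boundary and $\varepsilon$ is small.

\subsubsection{The criterion}
For $\Re s\gg1$, the dynamical determinant in degree $k$ is
\begin{equation}\label{eq:Dk}
D_k(s,\rho):=\exp\Big(-\sum_\gamma\frac{\ell^\sharp(\gamma)}{\ell(\gamma)}\,
\frac{\tr(\wedge^kP_\gamma)\,\tr\tau_\rho(\gamma)}{|\det(1-P_\gamma)|}\,e^{-s\ell(\gamma)}\Big).
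\end{equation}
Here $\gamma$ runs over the periodic orbits, $\ell^\sharp(\gamma)$ is the primitive period and $P_\gamma$ is the linearized Poincar\'e map. Each $D_k$ extends to an entire function of $s$. Define
\[
\Theta_g(s,\rho):=s^{r\chi}\,\frac{D_{n-1}(s,\rho)}{D_{n-2}(s,\rho)}.
\]

\begin{thm}[Any dimension]\label{theo:1}
Let $n\geq2$ and $r\geq1$.
\begin{enumerate}
\item The function $\Theta_g$ is holomorphic on $\CC\times\MM_r$.
\item For all $x,y\in\Sigma$, the function $s^{-1}\Theta_g(s,\rho)\eta_{g,\rho,x,y}(s)$ is holomorphic on $\CC\times\MM_r$. If $x\neq y$, the same holds for $\eta_{g,\rho,\Lambda,\Lambda'}$, for all small enough deformations $\Lambda,\Lambda'$.
\item If $\Theta_g(s_0,\rho)=0$, then there are $x\neq y$ and arbitrarily small deformations $\Lambda,\Lambda'$ of $S_x\Sigma,S_y\Sigma$ such that $s^{-1}\eta_{g,\rho,\Lambda,\Lambda'}(s)$ has a pole at $s_0$.
\end{enumerate}
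In particular, let $\ZZ_g:=\{\rho\in\MM_r:\Theta_g(0,\rho)=0\}$. Then
\[
\eta_{g,\rho,x,y}(0)=0\qquad\text{for all }\rho\in\MM_r\setminus\ZZ_g\text{ and all }x,y\in\Sigma,
\]
and the representations outside $\ZZ_g$ are exactly those for which this vanishing holds and persists under small deformations.
\end{thm}

Nothing is assumed about the irreducibility of $\rho$ or about Jordan blocks. We do not claim that (3) holds with undeformed fibers.

\subsubsection{Surfaces}
For $n=2$, the set $\mathcal V_g$ of \cite{HLMT} is disjoint from $\ZZ_g$, see \S\ref{sec:surf}. The next result recovers their theorem and shows that its codimension bound is attained for every metric and every rank.

\begin{thm}[Exact codimension]\label{theo:2}
Let $n=2$ and $r\geq1$. Then $\ZZ_g$ is an analytic subset of $\MM_r$ of pure codimension one. A unitary representation lies in $\ZZ_g$ only if it has a nonzero invariant vector. For all $x,y\in\Sigma$, there is a non-empty open subset of $\ZZ_g\cap\MM_r^{\rm irr}$ on which $\eta_{g,\rho,x,y}(s)$ is holomorphic and nonzero at $s=0$.

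For $r=1$ and $(s,\rho)$ near $(0,\mathbf 1)$, where $\mathbf 1$ is the trivial character, one has
\begin{equation}\label{eq:local}
\eta_{g,\rho,x,y}(s)=\frac{s\,a_{x,y}(s,\rho)}{s-\lambda(\rho)},\qquad \lambda(\mathbf 1)=0,\quad a_{x,y}(0,\mathbf 1)=\frac1\chi,
\end{equation}
with $a_{x,y}$ and $\lambda\not\equiv0$ holomorphic.
\end{thm}

The non-trivial representations with nonzero value found in \cite[Theorem 2]{HLMT} have rank one and require $g$ to be hyperbolic. They form a set whose codimension is the genus. That paper anticipates examples of higher rank, and Theorem \ref{theo:2} provides them.

\subsubsection{Generic vanishing in higher dimensions}
A sequence $(\rho_j)$ of finite-dimensional unitary representations of $\pi_1(\Sigma)$ \emph{converges strongly} if, for each $a\in\CC[\pi_1(\Sigma)]$, the norm $\|\rho_j(a)\|$ tends to the norm of $a$ in the regular representation. Magee and Thomas \cite{MT} constructed such sequences for all closed hyperbolic manifolds of standard arithmetic type. These manifolds exist in every dimension.

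\begin{thm}[Higher dimensions]\label{theo:3}
Let $g_0$ be a hyperbolic metric on $\Sigma$, and let $\mathcal A$ be its connected component in the space of smooth Anosov metrics. Let $\rho_0\in\MM_r^{\rm irr}$ be unitary. Assume that either
\begin{enumerate}
\item[(a)] $n=3$ and $\rho_0$ is non-trivial; or
\item[(b)] $n$ is even and $\rho_0$ is a summand of $\rho_j$, where $(\rho_j)$ converges strongly and $j$ is large enough.
\end{enumerate}
Then $\rho_0\notin\ZZ_g$ for all $g$ in an open dense subset of $\mathcal A$ containing $g_0$. For such $g$, on each irreducible component of $\MM_r$ through $\rho_0$, we have $\eta_{g,\rho,x,y}(0)=0$ for all $x,y$ and all $\rho$ outside a proper analytic subset which avoids $\rho_0$.
\end{thm}

The conclusion $\rho_0\notin\ZZ_g$ cannot hold for all $g\in\mathcal A$ in general. Becker and Lawton \cite[Proposition 2.2]{BL} construct nearly hyperbolic $3$-manifolds and non-trivial unitary characters with $\ord_0D_1=1$ and $\ord_0D_2\geq2$, and these characters lie in $\ZZ_g$. For odd $n\geq5$, Theorem \ref{theo:1} applies, but we do not prove that $\ZZ_g\neq\MM_r$.

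\subsection{Related works}
Dang and Rivi\`ere \cite{DR24} continued Poincar\'e series meromorphically by means of the resolvent of the flow. They found the value $1/\chi$ for the untwisted series on negatively curved surfaces, and raised the question of higher dimensions. Surfaces with boundary were treated by Chaubet \cite{Cha}, and twisted series by \cite{HLMT}. These computations at zero rest on a complete description of the resonant states, which for closed surfaces is due to Dyatlov--Zworski \cite{DZ17}, Ceki\'c--Paternain \cite{CP} and Humbert--Tao \cite{HT}.

On hyperbolic $3$-manifolds, zero is not a resonance for acyclic unitary twists \cite{DGRS}. Without acyclicity, Jordan blocks appear and multiplicities change under perturbation \cite{CDDP}. Theorem \ref{theo:3} does not assume acyclicity. The idea of spreading a property of resonances over a component of Anosov metrics comes from \cite[Theorem 5]{HT}. For a family of characters and nearly hyperbolic $3$-metrics, the divisibility of $D_2$ by $D_1$ near $s=0$ appears in \cite[Proposition 2.2]{BL}.

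\subsection{Strategy of the proof}
Following \cite{DR24,HLMT}, we apply the resolvent to the current of integration on $\Lambda$, see \S\ref{sec:formula}. This current is closed and is annihilated by the contact form $\alpha$. Up to a cohomological term, the only resonant states which matter are therefore the exact $n$-forms annihilated by $\alpha$. They make up the range of the middle differential of Rumin's complex \cite{Rum}. A dimension count, in the spirit of the Morse inequalities of \cite{DR20}, shows that $\Theta_g$ counts them. For the converse, we show that each of them is detected by some deformation. Both steps are in \S\ref{sec:main}. In \S\ref{sec:appl}, we evaluate $\Theta_g$ at a few points and conclude by analyticity.

\section{Preliminaries}

From now on $m:=n-1$, so that $\dim M=2m+1$.

\subsection{Unit tangent bundle}
Let $\pi\colon M\to\Sigma$ be the projection and $\VV:=\ker d\pi$. Let $\alpha$ be the contact form and $X$ the geodesic vector field. We write $TM=\RR X\oplus E_s\oplus E_u$. The annihilators of $\RR X\oplus E_s$, $\RR X\oplus E_u$, $\VV$ and $X$ are denoted by $E_s^*$, $E_u^*$, $\VV^\perp$ and $X^\perp$. The lift of the flow to $T^*M$ is $\tilde\varphi_t$. Cones in $T^*M$ are taken without the zero section, and $\mathcal D'_\Gamma$ is the space of currents with wavefront set in a closed cone $\Gamma$.

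By \cite{Kli}, inside $\ker\alpha$ the bundle $\VV$ is transverse to $E_s$, to $E_u$, and to $d\varphi_t\VV$ for $t\neq0$. In particular, $\VV^\perp$ meets neither $E_s^*$ nor $E_u^*$.

\begin{lem}\label{lem:transverse}
For each $t_0>0$ there is $\delta>0$ with the following property. If $t\geq t_0$ and the $m$-planes $V\subset T_zM$, $V'\subset T_{\varphi_tz}M$ are $\delta$-close to $\VV$, then
\[
d\varphi_tV\oplus\RR X\oplus V'=T_{\varphi_tz}M,
\]
with angles bounded below uniformly.
\end{lem}

\begin{proof}
For small $\delta$, the plane $V$ is uniformly transverse to $\RR X\oplus E_s$, so $d\varphi_tV$ approaches $E_u$ uniformly as $t\to\infty$. This settles all $t$ larger than some $t_1$. On $[t_0,t_1]$, use the case $V=V'=\VV$ and compactness.
\end{proof}

\subsection{Twisted Pollicott--Ruelle resonances}\label{sec:res}
Forms and currents on $M$ take values in $\pi^*E_\rho$ unless stated otherwise. We write $d$ for the flat differential and $\LL:=d\iota_X+\iota_Xd$.

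\subsubsection{Resolvent}
The operator $R(s):=\int_0^\infty e^{-t(\LL+s)}dt$ continues meromorphically to $\CC$, as a map from smooth forms to currents \cite{FS,DZ16,DG}. Near $s_0\in\CC$,
\begin{equation}\label{eq:Laurent}
R(s)=R_{\rm hol}(s)+\sum_{j\geq0}\frac{(-1)^j(\LL+s_0)^j\Pi}{(s-s_0)^{j+1}},
\end{equation}
where the sum is finite and $\Pi$ is a projector of finite rank. Both $R(s)$ and $\Pi$ commute with $d$, $\iota_X$, $\alpha\wedge$ and $d\alpha\wedge$. The wavefront bound of \cite[Proposition 3.3]{DZ16} shows that they extend to currents $T$ with $\WF(T)\cap E_s^*=\emptyset$. Moreover, $R(s)T$ is meromorphic with values in the currents whose wavefront set lies in
\begin{equation}\label{eq:WF}
\WF(T)\cup\bigcup_{t\geq0}\tilde\varphi_t\big(\WF(T)\cap X^\perp\big)\cup E_u^*.
\end{equation}

\subsubsection{Resonant states}
Let $C^k$ be the range of $\Pi$ in degree $k$. Its elements have wavefront set in $E_u^*$. With $C_0^k:=C^k\cap\ker\iota_X$, we have $C^k=C^k_0\oplus\alpha\wedge C_0^{k-1}$. We use the following known facts, see also \cite{CD} for general flat bundles.
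\begin{enumerate}
\item[(R1)] $\ord_{s_0}D_k=\dim C_0^k$, see \cite{DZ16} and \cite[Theorem 4]{DG}. The analogous statement holds for any linear lift of the flow to a vector bundle.
\item[(R2)] If $s_0\neq0$, the complex $(C^\bullet,d)$ is exact, by Cartan's formula. If $s_0=0$, its inclusion in the complex of currents is an isomorphism in cohomology \cite[Theorem 2.1]{DR20}. In that case, a closed $T$ as above is cohomologous to $\Pi T$, since $T-\Pi T=d\iota_XR_{\rm hol}(0)T$.
\item[(R3)] The transpose of $\Pi$ is the corresponding projector for $(-X,\rho^*)$. Its range $C_*^\bullet$ consists of currents with wavefront set in $E_s^*$. The pairing $\int_Mw\wedge u$ between $C^k$ and $C_*^{2m+1-k}$ is non-degenerate.
\end{enumerate}
Since $d\alpha$ is symplectic on $\ker\alpha$, the map $d\alpha\wedge$ is a bundle isomorphism from degree $m-1$ to degree $m+1$ on $\ker\iota_X$. It commutes with $\Pi$. Therefore
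\begin{equation}\label{eq:Lef}
C_0^{m-1}\to\alpha\wedge C^{m+1},\qquad f\mapsto\alpha\wedge d(\alpha\wedge f)=\alpha\wedge d\alpha\wedge f
\end{equation}
is an isomorphism. The same holds for $C_*^\bullet$.

\subsection{Dependence on parameters}
The following classical statement of Hartogs type lets us work with one representation, or one metric, at a time.

\begin{lem}\label{lem:Hartogs}
Let $Y$ be a reduced complex space, and let $f$ be holomorphic on $\{|s-c|<1\}\times Y$. Assume either that $f(\cdot,w)$ extends to an entire function for all $w\in Y$, or that $Y\subset\CC$ is a disc centered at $0$ and this holds for all real $w\in Y$. Then $f$ extends holomorphically to $\CC\times Y$.
\end{lem}

\begin{proof}
Write $f=\sum_j a_j(w)(s-c)^j$. The functions $u_j:=j^{-1}\log|a_j|$ are plurisubharmonic and locally uniformly bounded above. The function $f(\cdot,w)$ is entire exactly when $u_j(w)\to-\infty$.

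In the second case, a non-real $w$ lies in a half-disc with real diameter, relatively compact in $Y$. Bound $u_j(w)$ by the integral of $u_j$ against the harmonic measure of this half-disc. The diameter has positive measure, so Fatou's lemma gives $u_j(w)\to-\infty$.

In both cases, then, $u_j\to-\infty$ pointwise. By Hartogs' lemma, applied on a resolution of singularities of $Y$, the convergence is locally uniform. Hence the series converges locally uniformly on $\CC\times Y$, and its sum is holomorphic.
\end{proof}

\section{Writing the Poincar\'e series as a pushforward}\label{sec:formula}

\subsection{The formula}
Let $(\Lambda,\Lambda')$ be either $(S_x\Sigma,S_y\Sigma)$ with $x,y$ arbitrary, or a small deformation of this pair with $x\neq y$. Choose a diffeomorphism $\Psi$ of $M$, close to the identity, which sends $S_x\Sigma$ to $\Lambda$ and $S_y\Sigma$ to $\Lambda'$. In the first case take $\Psi=\mathrm{Id}$. Put $q:=\pi\circ\Psi^{-1}$, and identify $\pi^*E_\rho$ with $q^*E_\rho$ by transport along short paths.

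Extend $\xi\in E_\rho(x)$ to a parallel section near $x$, and set
\[
T=T_{\Lambda,\xi}:=[\Lambda]\otimes\xi,\qquad U(s):=\iota_XR(s)T.
\]
The current $T$ is closed and has degree $m+1$. Its wavefront set lies in $N^*\Lambda$, which avoids $E_s^*$. Since $\Lambda$ is Legendrian, $\alpha\wedge T=0$. It follows that
\begin{equation}\label{eq:dU}
\alpha\wedge R(s)T=0,\qquad dU(s)=\LL R(s)T=T-sR(s)T.
\end{equation}
The next proposition is a version of the formulas of \cite[Lemma 2.1]{DR24} and \cite[Proposition 3.1]{HLMT}.

\begin{prop}\label{prop:formula}
Near $y$, the pushforward $q_*U(s)$ is a meromorphic family of continuous sections of $E_\rho$, and
\[
(q_*U(s))(y)=\pm\,\eta_{g,\rho,\Lambda,\Lambda'}(s)\xi.
\]
If $x\neq y$, then on a neighborhood $O$ of $S_y\Sigma$ the family $U(s)$ is meromorphic in $\mathcal D'_\Gamma$, for a closed cone $\Gamma$ disjoint from $\VV^\perp$. Both $O$ and $\Gamma$ are independent of the small deformation $\Lambda$.
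\end{prop}

\begin{proof}
Take $t_0>0$ smaller than the injectivity radius, and smaller than $\mathrm{dist}(x,y)/4$ if $x\neq y$. Let $O:=\pi^{-1}(B(y,t_0))$ and write
\begin{equation}\label{eq:split}
U(s)=\int_0^{t_0}e^{-t(\LL+s)}\iota_XT\,dt+e^{-t_0(\LL+s)}U(s).
\end{equation}
If $x\neq y$, the first term vanishes on $O$. If $x=y$, its pushforward is $\pm e^{-s\,\mathrm{dist}(x,\cdot)}\xi$ on $B(x,t_0)$.

Let $\delta$ be given by Lemma \ref{lem:transverse}. Let $\mathcal C$ be the union of the annihilators of the $m$-planes at distance at most $\delta$ from $\VV$. For small deformations, $\mathcal C$ contains the conormal bundles of all fibers of $q$. The cone
\[
\Gamma:=E_u^*\cup\bigcup_{t\geq t_0}\tilde\varphi_t(\mathcal C\cap X^\perp)
\]
is closed, because the union accumulates only on $E_u^*$ as $t\to\infty$. It is disjoint from $\mathcal C$ by Lemma \ref{lem:transverse}. Since $\varphi_{t_0}\Lambda\cap O=\emptyset$, the bound \eqref{eq:WF} shows that the second term of \eqref{eq:split} is meromorphic in $\mathcal D'_\Gamma$ on $O$. Its pushforward is thus a meromorphic family of smooth sections near $y$.

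It remains to compute the value for $\Re s\gg1$. Let $\Phi(t,z):=\varphi_tz$ on $[0,\infty)\times\Lambda$. Up to sign, $U(s)$ is the current
\[
\theta\mapsto\int_{[0,\infty)\times\Lambda}e^{-st}\langle\xi,\Phi^*\theta\rangle,
\]
where $\xi$ is transported along the orbits. By Lemma \ref{lem:transverse}, $F:=q\circ\Phi$ is a local diffeomorphism on the connected manifold $[t_0,\infty)\times\Lambda$, so its Jacobian has constant sign. The $C^2$ norm of $F$ and the norm of $(dF)^{-1}$ grow at most exponentially in $t$. The preimages of a point with $t\leq t_1$ are therefore $e^{-Ct_1}$-separated for large $t_1$, and their number grows at most exponentially, uniformly in the point. By a change of variables, $q_*U(s)$ is, up to sign, the sum of $e^{-st}\tau_\rho\xi$ over these preimages, plus the short arc if $x=y$. This sum is continuous near $y$, and its value at $y$ is $\eta_{g,\rho,\Lambda,\Lambda'}(s)\xi$.
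\end{proof}

\subsection{Two identities at zero}
The first identity adapts an idea from the alternative proof sketched in \cite[\S4.3]{HLMT}.

\begin{lem}\label{lem:parallel}
If $p\geq0$ and $s^pR(s)T$ is holomorphic at $0$, then $s^pq_*U(s)|_{s=0}$ is a parallel section of $E_\rho$ on $\Sigma$.
\end{lem}

\begin{proof}
We have $q_*T=0$, since $q$ maps $\Lambda$ to a point and $\dim\Lambda>0$. By \eqref{eq:dU}, $d(s^pq_*U(s))=\pm s^{p+1}q_*R(s)T$. This vanishes at $s=0$.
\end{proof}

Let $\ee$ be an Euler form on $\Sigma$, so that $\int_\Sigma\ee=\chi$. Let $\psi$ be a global angular form, that is, an $m$-form on $M$ with integral one on each fiber and $d\psi=-\pi^*\ee$.

\begin{lem}\label{lem:Euler}
Let $\Lambda=S_x\Sigma$ and assume that $R(s)T$ is holomorphic at $0$. For every parallel section $\mu$ of $E_\rho^*$ on $\Sigma$,
\[
\int_\Sigma\langle\eta_{g,\rho,x,y}(0)\xi,\mu(y)\rangle\,\ee(y)=\langle\xi,\mu(x)\rangle.
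\]
\end{lem}

\begin{proof}
Orient $[0,\infty)\times S_x\Sigma$ by polar coordinates on $T_x\Sigma$, so that $\pi\circ\Phi$ preserves orientation for $t>0$. We have $\Phi^*\alpha=dt$. For $\Re s\gg1$, Stokes' theorem for $e^{-st}\Phi^*\psi$ gives
\[
\int e^{-st}\Phi^*\pi^*\ee=1-s\int e^{-st}\Phi^*(\alpha\wedge\psi).
\]
Multiplying by $\langle\xi,\mu(x)\rangle$, we get
\[
\int_\Sigma\langle\eta_{g,\rho,x,y}(s)\xi,\mu(y)\rangle\,\ee(y)=\langle\xi,\mu(x)\rangle\pm s\int_M\langle U(s),\mu\rangle\wedge\alpha\wedge\psi.
\]
Now continue both sides to $s=0$.
\end{proof}

\section{Proof of Theorem \ref{theo:1}}\label{sec:main}

Fix $\rho\in\MM_r$ and $s_0\in\CC$. With the notation of \S\ref{sec:res}, define
\[
\BB:=\{w\in dC^m:\alpha\wedge w=0\}.
\]
Let $h^k:=\dim H^k(\Sigma,\rho)$. We also write $\ee\colon H^0(\Sigma,\rho)\to H^n(\Sigma,\rho)$ for the product with the Euler class.

\subsection{The zeros of $\Theta_g$}

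\begin{prop}\label{prop:order}
We have
\[
\ord_{s_0}\Theta_g(\cdot,\rho)=\begin{cases}\dim\BB&\text{if }s_0\neq0,\\ \dim\BB+h^0+\dim\coker\ee&\text{if }s_0=0.\end{cases}
\]
\end{prop}

\begin{proof}
Let $N_k:=\dim C_0^k$, let $b_k:=\dim H^k(C^\bullet)$, and put $\beta:=\sum_{k=0}^m(-1)^{m-k}b_k$. For each $k$,
\[
N_k+N_{k-1}=\dim C^k=\dim dC^k+\dim dC^{k-1}+b_k.
\]
The alternating sum over $k\leq m$ gives $N_m=\dim dC^m+\beta$. The map $\alpha\wedge\colon dC^m\to\alpha\wedge C^{m+1}$ has kernel $\BB$. By \eqref{eq:Lef}, it is onto and its target has dimension $N_{m-1}$. Hence
\begin{equation}\label{eq:count}
N_m-N_{m-1}=\dim\BB+\beta.
\end{equation}
If $s_0\neq0$, then $\beta=0$ by (R2), and (R1) gives the result.

If $s_0=0$, then $b_k=\dim H^k(M,\rho)$. The Gysin sequence gives $b_k=h^k$ for $k<m$, and $b_m=h^m+\dim\ker\ee$. We have $\sum_k(-1)^kh^k=r\chi$. Also $(-1)^m\chi=-\chi$, since $\chi=0$ for even $m$. Therefore
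\[
\beta=-r\chi+h^n+\dim\ker\ee=-r\chi+h^0+\dim\coker\ee.
\]
Insert this in \eqref{eq:count} and use (R1).
\end{proof}

\subsection{Bounding the poles}

\begin{proof}[Proof of Theorem \ref{theo:1}, (1) and (2)]
By Proposition \ref{prop:order}, $\Theta_g(\cdot,\rho)$ is entire.

Let $T$ be as in \S\ref{sec:formula}, and let $p\geq0$ be the order of the pole of $R(s)T$ at $s_0$. By \eqref{eq:Laurent}, $p$ is the least integer with $(\LL+s_0)^p\Pi T=0$. The operator $\LL+s_0$ preserves $\BB$ and is nilpotent on it. The current $\Pi T$ is closed and annihilated by $\alpha$. So $\LL\Pi T=d\iota_X\Pi T$ lies in $\BB$, and $\Pi T$ itself lies in $\BB$ if it is exact in $C^\bullet$.

If $s_0\neq0$, then $\Pi T$ is exact by (R2). Hence $p\leq\dim\BB=\ord_{s_0}\Theta_g$.

Let $s_0=0$. Since $\LL\Pi T\in\BB$, we have $p\leq\dim\BB+1$. The current $T$ is cohomologous to $[S_x\Sigma]\otimes\xi$, so its class lies in $\pi^*H^n(\Sigma,\rho)$. By the Gysin sequence, this space is isomorphic to $\coker\ee$. If it is zero, then $\Pi T\in\BB$ by (R2). Thus, in all cases,
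\begin{equation}\label{eq:p}
p\leq\dim\BB+\dim\coker\ee.
\end{equation}
By Proposition \ref{prop:formula}, $s^{-1}\eta_{g,\rho,\Lambda,\Lambda'}(s)\xi$ has a pole of order at most $p+1$ at $0$. If $h^0=0$, Lemma \ref{lem:parallel} improves this bound to $p$. The order is therefore at most $p+h^0\leq\ord_0\Theta_g$.

We have shown that $s^{-1}\Theta_g\eta_{g,\rho,\Lambda,\Lambda'}$ is entire for each $\rho$. On a relatively compact open subset of $\MM_r$, the holonomies are uniformly $O(e^{C\ell(\gamma)})$. The defining series are thus jointly holomorphic there for $\Re s\gg1$. Lemma \ref{lem:Hartogs} gives joint holomorphy on $\CC\times\MM_r$.
\end{proof}

We record a consequence for the untwisted series. For negatively curved surfaces it recovers the value found in \cite{DR24}.

\begin{cor}\label{cor:trivial}
If $\Theta_g(\cdot,\mathbf 1)$ has a simple zero at $0$, then $\chi\neq0$ and $\eta_{g,\mathbf 1,x,y}(0)=1/\chi$ for all $x,y$.
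\end{cor}

\begin{proof}
Here $h^0=1$, so $\BB=0$ and $\coker\ee=0$. By \eqref{eq:p}, $p=0$. Lemma \ref{lem:parallel} shows that $\eta_{g,\mathbf 1,x,y}(0)$ does not depend on $y$, and Lemma \ref{lem:Euler} gives its value.
\end{proof}

\subsection{The converse}
We first show that integrals over deformed fibers determine $du$ when $\alpha\wedge du=0$.

\begin{lem}\label{lem:detect}
Let $O$ be an open neighborhood of $S_y\Sigma$, and let $\Gamma$ be a closed cone disjoint from $\VV^\perp$. Let $\mathcal U$ be an open neighborhood of $S_y\Sigma$ among its deformations, so small that $\Lambda\subset O$ and $N^*\Lambda\cap\Gamma=\emptyset$ for all $\Lambda\in\mathcal U$. Then there is a neighborhood $W$ of $S_y\Sigma$ with the following property. If a scalar current $u\in\mathcal D'_\Gamma$ of degree $m$ on $O$ satisfies
\[
\alpha\wedge du=0,\qquad\int_\Lambda u=0\quad\text{for all }\Lambda\in\mathcal U,
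\]
then $du=0$ on $W$.
\end{lem}

\begin{proof}
Put $v:=\iota_Xdu$, so that $du=\alpha\wedge v$. Applying $\iota_Xd$ to $\alpha\wedge du=0$ gives $d\alpha\wedge v=0$. Thus $v$ is a distributional section of the bundle of primitive $m$-forms on $(\ker\alpha,d\alpha)$.

Given $f\in C^\infty(M;\RR)$, let $Y$ be the contact vector field with $\alpha(Y)=f$. Move $\Lambda\in\mathcal U$ by the flow of $Y$ and differentiate the identity $\int_\Lambda u=0$. Since $\alpha$ vanishes on $\Lambda$, we get
\[
0=\int_\Lambda\iota_Ydu=\int_\Lambda fv.
\]
The variation formula extends from smooth forms to $\mathcal D'_\Gamma$ by continuity of pullbacks. As $f$ is arbitrary, the pullback of $v$ to each $\Lambda\in\mathcal U$ is zero.

Fix $z\in S_y\Sigma$. Let $\Psi$ be a contact diffeomorphism close to the identity, with $\Psi(z)=z$. For $y'$ near $y$, the spheres $\Psi(S_{y'}\Sigma)$ belong to $\mathcal U$ and foliate a neighborhood of $z$. Let $\mathbf v_\Psi$ be a smooth nonvanishing field of $m$-vectors tangent to this foliation. The distribution $v(\mathbf v_\Psi)$ restricts to zero on each leaf, so it vanishes on that neighborhood.

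Using quadratic Hamiltonians in Darboux coordinates, we can make $d\Psi(\VV_z)$ equal to any Lagrangian plane near $\VV_z$. A primitive $m$-form which vanishes on an open set of Lagrangian planes vanishes on all of them, by analyticity. Such forms make up a proper invariant subspace of an irreducible representation of the symplectic group, so they are zero. We can thus choose finitely many $\Psi$ such that evaluation on the $\mathbf v_\Psi$ is injective on primitive forms at $z$, and hence near $z$. So $v=0$ on a neighborhood of $z$ which does not depend on $u$. Let $W$ be the union of these neighborhoods.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:1}, (3)]
Assume that for all $x\neq y$, the function $s^{-1}\eta_{g,\rho,\Lambda,\Lambda'}(s)$ is holomorphic at $s_0$ for all $(\Lambda,\Lambda')$ in some neighborhood of $(S_x\Sigma,S_y\Sigma)$. We must show that $\Theta_g(s_0,\rho)\neq0$.

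\medskip
\emph{Step 1. For all $x$ and $\xi$, and all $\Lambda$ near $S_x\Sigma$, we have $\Pi T_{\Lambda,\xi}=0$.}
Fix a small open ball $B$ centered at $x$, and let $y\notin B$. Let $\mu$ be a parallel section of $E_\rho^*$ near $y$. Let $u$ be the residue at $s_0$ of $s^{-1}\langle U(s),\mu\rangle$, defined on the set $O$ of Proposition \ref{prop:formula}. Since $T=0$ on $O$, \eqref{eq:dU} gives $du=-\langle\Pi T,\mu\rangle$ and $\alpha\wedge du=0$. By Proposition \ref{prop:formula} and our assumption, $\int_{\Lambda'}u=0$ for all $\Lambda'$ near $S_y\Sigma$. Lemma \ref{lem:detect} provides a neighborhood $W_y$ of $S_y\Sigma$ on which $\Pi T_{\Lambda,\xi}=0$, for all $\Lambda$ in a neighborhood of $S_x\Sigma$ that depends on $y$.

Finitely many $W_y$ cover $M\setminus\pi^{-1}(B)$. So for $\Lambda$ near $S_x\Sigma$, the current $\Pi T$ is supported in $\pi^{-1}(B)$. The same is true of $e^{-t\LL}\Pi T$ for every $t\in\RR$, because it is a linear combination of the currents $\LL^j\Pi T$. No complete geodesic stays in $B$, so $\Pi T=0$.

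\medskip
\emph{Step 2. We have $\BB=0$.}
Let $w\in\BB$ and $u\in C_*^m$. By \eqref{eq:Lef}, there is $f\in C_*^{m-1}$ such that $u':=u-\alpha\wedge f$ satisfies $\alpha\wedge du'=0$. By (R3) and Step 1, for every $\Lambda$ near a fiber,
\[
\int_\Lambda\langle\xi,u'\rangle=\pm\int_M\Pi T_{\Lambda,\xi}\wedge u'=0.
\]
Lemma \ref{lem:detect}, with $\Gamma=E_s^*$, gives $du'=0$ on $M$. Since $\alpha\wedge w=0$ and $w\in dC^m$, we obtain $\int_Mw\wedge u=\int_Mw\wedge u'=0$. By (R3), $w=0$. If $s_0\neq0$, Proposition \ref{prop:order} finishes the proof.

\medskip
\emph{Step 3. If $s_0=0$, then $h^0=h^n=0$.}
By Step 1, Lemma \ref{lem:Euler} applies to every $\xi$. Its left-hand side vanishes by assumption. Hence $H^0(\Sigma,\rho^*)=0$, and $h^n=0$ by Poincar\'e duality. Reversing geodesics identifies $\eta_{g,\rho^*,-\Lambda',-\Lambda}$ with the transpose of $\eta_{g,\rho,\Lambda,\Lambda'}$. So $\rho^*$ also satisfies our assumption, and the same argument gives $h^0=0$. By Proposition \ref{prop:order}, $\Theta_g(0,\rho)\neq0$.
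\end{proof}

\section{Proof of Theorems \ref{theo:2} and \ref{theo:3}}\label{sec:appl}

\subsection{Surfaces}\label{sec:surf}
Let $n=2$ and let $\mathsf g\geq2$ be the genus. The pair $(\ord_0D_0,\ord_0D_1)$ equals $(1,2\mathsf g)$ for the trivial character \cite[Proposition 3.1]{DZ17}. It equals $(0,-r\chi)$ for non-trivial irreducible unitary representations, see \cite{CP}, \cite[\S4]{HT} and \cite[\S2.2]{HLMT}. The latter equality is also part of the definition of $\mathcal V_g$, which shows that $\mathcal V_g\cap\ZZ_g=\emptyset$.

\begin{proof}[Proof of Theorem \ref{theo:2}]
The function $\Theta_g$ is multiplicative under direct sums. By the above, $\ord_0\Theta_g(\cdot,\rho)=h^0$ for every unitary $\rho$. So $\ZZ_g$ is neither empty nor all of $\MM_r$. The variety $\MM_r$ is irreducible of dimension $(2\mathsf g-1)r^2+1$, see \cite{RBC}. Hence $\ZZ_g$ has pure codimension one.

The character variety $\mathcal X_r:=\MM_r/\!/\mathrm{GL}_r(\CC)$ is then irreducible of dimension $(2\mathsf g-2)r^2+2$. The reducible characters are the images of $\mathcal X_a\times\mathcal X_b$ with $a+b=r$ and $a,b\geq1$. Their codimension is at least $(4\mathsf g-4)ab-2\geq2$.

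The functions $\Theta_g$ and $A:=s^{-1}\Theta_g\tr\eta_{g,\rho,x,y}$ are built from the traces $\tr\rho(\gamma)$, and they are entire in $s$. Every compact subset of $\mathcal X_r$ is the image of a compact subset of $\MM_r$. Lemma \ref{lem:Hartogs} therefore shows, as before, that $\Theta_g$ and $A$ are holomorphic on $\CC\times\mathcal X_r$.

Let $\kappa$ be a non-trivial unitary character and $\rho_1:=\mathbf 1\oplus\kappa^{\oplus(r-1)}$. Then $\Theta_g(\cdot,\rho_1)$ has a simple zero at $0$. By Theorem \ref{theo:1} and Corollary \ref{cor:trivial}, $\tr\eta_{g,\rho_1,x,y}(0)=1/\chi$. So neither $\partial_s\Theta_g(0,\cdot)$ nor $A(0,\cdot)$ vanishes on some open neighborhood $\mathcal O$ of $[\rho_1]$. If $\rho\in\ZZ_g$ and $[\rho]\in\mathcal O$, then $s^{-1}\Theta_g(s,\rho)$ is holomorphic and nonzero at $0$. Thus $\eta_{g,\rho,x,y}$ is holomorphic at $0$, and
\[
\tr\eta_{g,\rho,x,y}(0)=\frac{A(0,\rho)}{\partial_s\Theta_g(0,\rho)}\neq0.
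\]
The zero set of $\Theta_g(0,\cdot)$ in $\mathcal O$ is non-empty and has codimension one, so it contains irreducible characters. Their preimage in $\MM_r$ is the required open set.

For $r=1$, Weierstrass preparation shows that $\Theta_g$ is the product of $s-\lambda(\rho)$ and a unit near $(0,\mathbf 1)$. This gives \eqref{eq:local}.
\end{proof}

\subsection{Varying the metric}

\begin{prop}\label{prop:metric}
Let $g_0$ and $\mathcal A$ be as in Theorem \ref{theo:3}, and let $\rho\notin\ZZ_{g_0}$. Then $\{g\in\mathcal A:\rho\notin\ZZ_g\}$ is open and dense in $\mathcal A$.
\end{prop}

\begin{proof}
We regard all geodesic flows as flows on the bundle of cotangent rays. The distribution $\ker\alpha$ is then independent of the metric.

\medskip
\emph{Step 1. Openness.} Suppose $\Theta_g(0,\rho)\neq0$. Take a closed disc around $0$ containing no nonzero resonance. In each degree, the number of resonances in this disc, counted with multiplicity, is constant for metrics near $g$, see \cite{Bon} and \cite[Appendix B]{CD}. By (R1), the number of zeros minus the number of poles of $\Theta$ in the disc remains zero. There are no poles, by Theorem \ref{theo:1}. Hence there are no zeros.

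\medskip
\emph{Step 2. Analyticity.} Let $(g_w)$ be a real-analytic family of real-analytic Anosov metrics. We claim that $w\mapsto\Theta_{g_w}(0,\rho)$ is real-analytic. We argue near $w=0$, and write $\varphi^w_t$ for the flow of $g_w$.

Structural stability gives homeomorphisms $H_w$ and continuous functions $f_w$, with $H_0=\mathrm{Id}$ and $f_0=1$, such that
\[
H_w(\varphi^0_tz)=\varphi^w_{t'}(H_wz),\qquad t'=\int_0^tf_w(\varphi_u^0z)\,du.
\]
They depend real-analytically on $w$ in the $C^0$ topology \cite{KKPW}. Identify $\ker\alpha$ at $H_wz$ with $\ker\alpha$ at $z$ using a real-analytic connection. Then $d\varphi^w_{t'}(H_wz)$ becomes a continuous linear cocycle over $\varphi^0_t$. It is real-analytic in $w$, uniformly in $z$ and $|t|\leq1$.

This cocycle and $f_w$ extend holomorphically to small complex $w$. There $|f_w-1|\leq1/2$, and the cocycle remains uniformly hyperbolic by the cone criterion. Let $\gamma$ be a periodic orbit of $\varphi^0_t$, of period $\ell$. Its continuation has period $\int_\gamma f_w$ and a Poincar\'e map $P_\gamma(w)$, both holomorphic on a disc independent of $\gamma$. The eigenvalues $\zeta$ of $P_\gamma(w)$ satisfy $\ell/C\leq|\log|\zeta||\leq C\ell$. So $\det(1-P_\gamma(w))$ is bounded away from zero, and it has constant sign for real $w$. The trace of the holonomy does not depend on $w$.

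It follows that \eqref{eq:Dk} defines a holomorphic function of $(s,w)$ for $w$ small and $|s-c|<1$, where $c$ is a large real number. The resulting function $\Theta_{g_w}(s,\rho)$ is entire in $s$ for real $w$. Lemma \ref{lem:Hartogs} proves the claim.

\medskip
\emph{Step 3. Density.} Give $\Sigma$ the analytic structure of the hyperbolic metric. Real-analytic metrics are dense in the open connected set $\mathcal A$. Any such metric $g_1$ is joined to $g_0$ by a polygonal path in $\mathcal A$ with real-analytic vertices. Bernstein approximation gives a polynomial path $(g_w)_{w\in[0,1]}$ of real-analytic metrics in $\mathcal A$ with the same endpoints. The analytic function $w\mapsto\Theta_{g_w}(0,\rho)$ is nonzero at $0$. It is therefore nonzero at points arbitrarily close to $1$.
\end{proof}

\subsection{Hyperbolic metrics}
Let $g_0$ be hyperbolic, let $\rho$ be unitary, and put $G:=\mathrm{SO}_0(n,1)$. Then $M=\pi_1(\Sigma)\backslash G/\mathrm{SO}(m)$. A periodic orbit has holonomy $k_\gamma\in\mathrm{SO}(m)$. The eigenvalues of $P_\gamma$ are those of $A_\gamma:=e^{-\ell(\gamma)}k_\gamma$, together with their inverses.

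\subsubsection{Selberg zeta functions}
For a virtual representation $\sigma$ of $\mathrm{SO}(m)$, set
\[
Z_\sigma(s):=\exp\Big(-\sum_\gamma\frac{\ell^\sharp(\gamma)}{\ell(\gamma)}\,\frac{\tr\sigma(k_\gamma)\,\tr\tau_\rho(\gamma)}{\det(1-A_\gamma)}\,e^{-s\ell(\gamma)}\Big).
\]
These functions are meromorphic on $\CC$ and satisfy a functional equation \cite[Chapter 3]{BO}. We need the following two consequences of it. If $n=3$, then $\ord_0Z_{\mathbf 1}=\ord_2Z_{\mathbf 1}$. If $n$ is even and $\sigma$ is irreducible with highest weight $(\nu_1,\dots,\nu_{(m-1)/2})$, then for integers $j<m/2$,
\begin{equation}\label{eq:FE}
\ord_jZ_\sigma-\ord_{m-j}Z_\sigma=-r\chi\,\dim\sigma\,\frac{Q_\sigma(m/2-j)}{Q_{\mathbf 1}(m/2)}.
\end{equation}
Here $Q_\sigma(z):=z\prod_i\big(z^2-(\nu_i+m/2-i)^2\big)$ is the Plancherel polynomial.

\begin{lem}\label{lem:Selberg}
Assume that $n=3$ or that $n$ is even. There are virtual representations $\sigma_0,\dots,\sigma_m$ of $\mathrm{SO}(m)$, depending only on $n$ and with $\sigma_1=0$, such that
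\[
\ord_0\Theta_{g_0}(\cdot,\rho)=\sum_{j=0}^m\ord_{\max(j,m-j)}Z_{\sigma_j}.
\]
\end{lem}

\begin{proof}
Put $e_i:=\tr\wedge^iA_\gamma$. We have $\det A_\gamma\cdot\tr\wedge^iA_\gamma^{-1}=e_{m-i}$ and $|\det(1-P_\gamma)|=\det(1-A_\gamma)^2/\det A_\gamma$. Hence
\[
\frac{\tr\wedge^mP_\gamma-\tr\wedge^{m-1}P_\gamma}{|\det(1-P_\gamma)|}=\frac{F}{\det(1-A_\gamma)},\qquad
F:=\frac{\sum_{i\geq0}(e_i^2-e_ie_{i+1})}{\sum_{i\geq0}(-1)^ie_i}.
\]
Expand $F$ as a power series in the eigenvalues of $A_\gamma$. Its part of degree $j$ is the character of a virtual polynomial representation of $\mathrm{GL}_m$. Let $\sigma_j$ be the restriction of this representation to $\mathrm{SO}(m)$. Then $\sigma_0=\mathbf 1$, and
\[
F=\sum_{j=0}^me^{-j\ell(\gamma)}\tr\sigma_j(k_\gamma)+O(e^{-(m+1)\ell(\gamma)}).
\]
The flow has entropy $m$, so the remainder contributes to $D_m/D_{m-1}$ a factor which is holomorphic and nonzero for $\Re s>-1$. Therefore
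\begin{equation}\label{eq:sum}
\ord_0\Theta_{g_0}(\cdot,\rho)=r\chi+\sum_{j=0}^m\ord_jZ_{\sigma_j}.
\end{equation}

Let $1\leq j\leq m$. By Pieri's rule, the $\mathrm{GL}_m$-module $\wedge^j$ occurs exactly once in any tensor product of exterior powers of total degree $j$. Its multiplicity in $F$ is thus the coefficient of $t^j$ after the substitution $e_i\mapsto t^i$ for all $i\geq0$. This substitution turns $F$ into
\[
\frac{(1-t)/(1-t^2)}{1/(1+t)}=1.
\]
So $\wedge^j$ does not occur. In particular $\sigma_1=0$. For $n=3$, where $\chi=0$, the lemma follows.

Let $n$ be even and $1\leq j<m/2$. We have just seen that $\sigma_j$ only involves Schur modules whose diagrams have $j$ boxes and fewer than $j$ rows. Under $\mathrm{SO}(m)$, such a module splits into its traceless part, which has the same diagram, and modules with fewer boxes \cite[\S19.5]{FH}. Every constituent $\sigma$ of $\sigma_j$ therefore has $\nu_j=0$, so $Q_\sigma(m/2-j)=0$. By \eqref{eq:FE}, $\ord_jZ_{\sigma_j}=\ord_{m-j}Z_{\sigma_j}$. For $j=0$, \eqref{eq:FE} gives $r\chi+\ord_0Z_{\mathbf 1}=\ord_mZ_{\mathbf 1}$. Insert these identities in \eqref{eq:sum}.
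\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{theo:3}]
By Proposition \ref{prop:metric} and Theorem \ref{theo:1}, it suffices to show that $\Theta_{g_0}(0,\rho_0)\neq0$. Suppose the contrary.

For a representation $\sigma$ of $\mathrm{SO}(m)$, the flow acts unitarily on $(\mathcal H_{\rho_0}\otimes\sigma)^{\mathrm{SO}(m)}$, where $\mathcal H_{\rho}:=L^2(\pi_1(\Sigma)\backslash G;\rho)$. This is the space of $L^2$ sections of a vector bundle on $M$. Let $R_\sigma(s)$ be the resolvent of the flow on this bundle. Let $D_\sigma$ be its determinant, given by \eqref{eq:Dk} with $\tr\sigma(k_\gamma)$ in place of $\tr\wedge^kP_\gamma$. By unitarity, there is no resonance with $\Re s>0$. Expanding $\det(1-A_\gamma)$ gives
\[
Z_\sigma(s)=\prod_{i=0}^mD_{\sigma\otimes\wedge^i}(s-m+i)^{(-1)^i}.
\]
In Lemma \ref{lem:Selberg}, $\max(j,m-j)>m/2$ for every $j\neq1$. So by (R1), some $R_\sigma$ has a pole at an integer $\lambda\in(-m/2,0]$, with $\sigma$ in a finite set depending only on $n$.

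\medskip
\emph{Case (a).} Here $\lambda=0$. Since $\|R_\sigma(s)\|_{L^2\to L^2}\leq1/s$ for $s>0$, the pole is simple. By the mean ergodic theorem, its residue is the projection onto the flow-invariant $L^2$ sections. By Moore's theorem, $\mathcal H_{\rho_0}$ then has a nonzero $G$-invariant vector. So $\rho_0$ has a nonzero invariant vector, a contradiction.

\medskip
\emph{Case (b).} The space $\mathcal H_{\rho_0}$ is a discrete sum of irreducible representations of $G$. Finite sums of their smooth vectors are dense in the smooth sections. Hence there are an irreducible summand $\mathcal H$ and a smooth $f\in(\mathcal H\otimes\sigma)^{\mathrm{SO}(m)}$ such that $R_\sigma(s)f$ has a pole at $\lambda$. In a tempered representation, matrix coefficients of smooth vectors are $O((1+t)e^{-mt/2})$ along the flow \cite{CHH}. Since $\lambda>-m/2$, the representation $\mathcal H$ is not tempered.

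We claim that $\mathcal H$ belongs to a finite set depending only on $n$. The leading Laurent coefficient of $R_\sigma(s)f$ is a resonant state whose components are distribution vectors of $\mathcal H$. As in \cite{DFG}, differentiation along unstable horospheres sends resonant states at $\lambda$ for $\sigma$ to resonant states at $\lambda+1$ for $\sigma\otimes\CC^m$. There are no positive resonances. So after fewer than $m/2$ differentiations we reach a nonzero state whose unstable derivatives vanish. Its $X$-eigenvalue and its $\mathrm{SO}(m)$-types lie in finite sets. Through the Harish-Chandra homomorphism, they determine the infinitesimal character of $\mathcal H$. Only finitely many irreducible unitary representations have a given infinitesimal character, and the claim follows.

It remains to see that a fixed non-tempered $\mathcal H$ does not occur in $\mathcal H_{\rho_j}$ for large $j$. We use the argument of Hide and Magee \cite{HM}. Since $\mathcal H$ is not tempered, some $\phi\in C_c(G)$ has strictly larger norm on $\mathcal H$ than on $L^2(G)$. Choose a relatively compact fundamental domain for $\pi_1(\Sigma)$ in $G$. Then $\phi$ acts on $\mathcal H_\rho$ as a finite sum $\sum_\gamma a_\gamma\otimes\rho(\gamma)$, with compact operators $a_\gamma$ independent of $\rho$. For the regular representation of $\pi_1(\Sigma)$, this sum is the action on $L^2(G)$. Strong convergence extends from scalar to matrix coefficients, and then to compact coefficients by approximation. Thus
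\[
\limsup_{j\to\infty}\|\phi\|_{\mathcal H_{\rho_j}}\leq\|\phi\|_{L^2(G)\to L^2(G)}<\|\phi\|_{\mathcal H}.
\]
For large $j$, none of the finitely many possible $\mathcal H$ occurs in $\mathcal H_{\rho_j}\supset\mathcal H_{\rho_0}$. This contradiction completes the proof.
\end{proof}

\end{document}
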